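\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\T}{\mathbb T^2}
\newcommand{\D}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Super-Alfv\'enic MHD shocks]{A short proof of the stability of three dimensional super-Alfv\'enic magnetohydrodynamic shocks with aligned fields}
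\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weng and Yang showed that a super-Alfv\'enic cylindrical transonic shock, with magnetic field parallel to the velocity, persists under three dimensional perturbations of the incoming flow and of the total pressure at the exit. We give a short proof of their theorem. In coordinates that follow the streamlines, Weber's form of the momentum equation turns the free boundary problem into a single equation that loses no derivatives. Its linearization is inverted by a positivity argument for two ordinary differential equations and the Schauder estimate for the Dirichlet problem. As in the original proof, the incoming flow is of class $C^{2,\alpha}$. We show that $H^4$ inlet data produce such a flow, and that for inlet data which are only $C^{2,\alpha}$ the conclusion of the theorem can fail.
\end{abstract}

\keywords{MHD shock, transonic flow, streamline coordinates, Weber's equation, Rankine--Hugoniot conditions}
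\subjclass[2020]{35L67, 35M12, 76H05, 76W05}
\maketitle

\section{Introduction and main results}\label{sec:intro}

A steady, inviscid and perfectly conducting gas obeys the magnetohydrodynamic (MHD) equations
\begin{equation}\label{mhd}
\begin{cases}
\dv(\rho\bu)=0,\\
\dv(\rho\bu\otimes\bu)+\nabla P=\curl\bh\times\bh,\\
\dv\big(\rho B\bu+\bh\times(\bu\times\bh)\big)=0,\\
\curl(\bu\times\bh)=0,\qquad \dv\bh=0,
\end{cases}
\end{equation}
for the density $\rho$, the velocity $\bu$, the pressure $P$ and the magnetic field $\bh$. The gas is polytropic, so $P=S\rho^\gamma$ with $\gamma>1$ and entropy $S$. The sound speed, the Mach number and the Bernoulli function are
\[
c=\sqrt{\gamma P/\rho},\qquad M=|\bu|/c,\qquad B=\tfrac12|\bu|^2+\tfrac{c^2}{\gamma-1}.
\]

The problem of fitting a transonic shock into a nozzle with given exit pressure goes back to Courant and Friedrichs \cite{CF}. For Euler flows in divergent nozzles, Lagrangian coordinates were used by Li, Xin and Yin \cite{LXY} in two dimensions and by Weng, Xie and Xin \cite{WXX} under axial symmetry. Without symmetry, the works \cite{ChenYuan,GQChenYuan,LiuXuYuan} rest on an elliptic equation for the pressure. For spherical shocks \cite{GQChenYuan,LiuXuYuan} they need an extra condition on the background flow. Weng and Xin \cite{WX} and Weng \cite{Weng} treated cylindrical and spherical shocks without such a condition, by means of a deformation-curl decomposition. Weng and Yang \cite{WY} carried this method over to \eqref{mhd} with aligned fields, and their theorem is the subject of this paper. The more recent results on relativistic flows \cite{WZ}, reacting flows \cite{ZZ} and flat nozzles with a force \cite{WY26} use the same decomposition.

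The fields are aligned if $\bh=\kappa\rho\bu$ for a scalar function $\kappa$. Put
\[
\bmm=\rho\bu,\qquad \bv=(1-\kappa^2\rho)\bu,\qquad \Pi=P+\tfrac12|\bh|^2 .
\]
Since $\curl\bh\times\bh=\bh\cdot\nabla\bh-\frac12\nabla|\bh|^2$, the system \eqref{mhd} becomes
\begin{equation}\label{sys}
\dv\bmm=0,\qquad \bmm\cdot\nabla\bv+\nabla\Pi=0,\qquad \bmm\cdot\nabla B=\bmm\cdot\nabla\kappa=0 .
\end{equation}
This reduction to equations of gas dynamical type is classical \cite{Grad,Imai}.

Let $(r,\theta,x_3)$ be cylindrical coordinates. We write $x'=(\theta,x_3)$, $\bu=U_1\be_r+U_2\be_\theta+U_3\be_3$ and $\Psi=(U_1,U_2,U_3,P,S,\kappa)$. The nozzle is
\[
\Omega=(r_1,r_2)\times E,\qquad E=(-\theta_0,\theta_0)\times(-1,1),\qquad 0<r_1<r_2,\quad 0<\theta_0<\tfrac\pi2 .
\]
The \emph{background solution} is any radial transonic shock, located at some $r_s\in(r_1,r_2)$; see \cite[Section 147]{CF}. It consists of a supersonic flow $\bar\Psi_-$, continued to $[r_1,r_2]$, and a subsonic flow $\bar\Psi_+$, continued to a neighbourhood of $[r_s,r_2]$. They have the form $\bar\Psi_\pm=(\bar U_\pm(r),0,0,\bar P_\pm(r),\bar S_\pm,\bar\kappa)$, share a constant Bernoulli function, and satisfy
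\begin{equation}\label{bg}
\bar\rho_\pm\bar U_\pm=\bar q(r):=\frac{q_0}{r},\qquad [\bar\rho\bar U^2+\bar P](r_s)=0,\qquad \bar S_+>\bar S_- .
\end{equation}
Here $q_0>0$ is a constant and $[f]=f_+-f_-$. We assume that the background is super-Alfv\'enic:
\begin{equation}\label{supA}
\bar\kappa^2\bar\rho_-<1\ \text{ on }[r_1,r_s],\qquad \bar\kappa^2\bar\rho_+<1\ \text{ on }[r_s,r_2].
\end{equation}

The conditions at the inlet, on the walls and at the exit are
\begin{gather}
\Psi_-(r_1,x')=\bar\Psi_-(r_1)+\epsilon\Psi_0(x'),\label{inlet}\\
U_2=0\ \text{ on }\theta=\pm\theta_0,\qquad U_3=0\ \text{ on }x_3=\pm1,\label{slip}\\
\Pi_+(r_2,x')=\bar\Pi_+(r_2)+\epsilon T_e(x').\label{exit}
\end{gather}
The shock is a graph $r=\xi(x')$ with normal $\bn=\be_r-\xi^{-1}\p_\theta\xi\,\be_\theta-\p_{x_3}\xi\,\be_3$. It separates the incoming flow $\Psi_-$ from the flow $\Psi_+$ in $\Omega_+=\{\xi(x')<r<r_2\}$, and the Rankine--Hugoniot conditions on it are
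\begin{equation}\label{rh}
[\bmm\cdot\bn]=0,\qquad [(\bmm\cdot\bn)\bv+\Pi\bn]=0,\qquad [B]=[\kappa]=0 .
\end{equation}
We call $\Psi$ \emph{compatible} if
\begin{equation}\label{comp}
\begin{cases}
\big(U_2,\ \p_\theta^2U_2,\ \p_\theta(U_1,U_3,P,S,\kappa)\big)=0&\text{on }\theta=\pm\theta_0,\\
\big(U_3,\ \p_{x_3}^2U_3,\ \p_{x_3}(U_1,U_2,P,S,\kappa)\big)=0&\text{on }x_3=\pm1 .
\end{cases}
\end{equation}
A scalar function on $\overline E$ is called compatible if its normal derivative vanishes on $\p E$.

Fix $\alpha\in(0,1)$. The incoming flow solves \eqref{sys}, \eqref{inlet}, \eqref{slip} and does not depend on the shock. As in \cite{WY}, the shock problem is posed for an incoming flow such that
\begin{equation}\label{in}
\Psi_-\ \text{is compatible},\qquad \|\Psi_--\bar\Psi_-\|_{C^{2,\alpha}(\overline\Omega)}\le C_0\epsilon .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{supA} and \eqref{in}, and let $T_e\in C^{2,\alpha}(\overline E)$ be compatible. There are positive constants $\epsilon_0,\delta_0,C_*$, depending only on the nozzle, the background, $\alpha$, $C_0$ and $\|T_e\|_{C^{2,\alpha}}$, such that for $0<\epsilon<\epsilon_0$ the problem \eqref{sys}, \eqref{slip}--\eqref{rh} has a solution $(\Psi_+,\xi)$ with the following properties.
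\begin{enumerate}[(1)]
\item $\|\xi-r_s\|_{C^{3,\alpha}(\overline E)}\le C_*\epsilon$, and the first and third normal derivatives of $\xi$ vanish on $\p E$.
\item $\|\Psi_+-\bar\Psi_+\|_{C^{2,\alpha}(\overline{\Omega_+})}\le C_*\epsilon$, the flow $\Psi_+$ is compatible, and $S_+>S_-$ on the shock.
\end{enumerate}
No other solution has these properties. More generally, it is the only solution for which $\Psi_+$ and $\xi$ are compatible and
\begin{equation}\label{class}
\|\Psi_+-\bar\Psi_+\|_{C^{2,\alpha}}+\|\xi-r_s\|_{C^{2,\alpha}}\le\delta_0 .
\end{equation}
\end{theorem}

This is \cite[Theorem 1.3]{WY}, with one difference in the statement. There \eqref{in} is supplied by \cite[Lemma 1.2]{WY}, which asserts it for every compatible $\Psi_0\in C^{2,\alpha}(\overline E)$ by reference to the theory of symmetric hyperbolic systems. We list \eqref{in} as a hypothesis because that assertion is too strong: such systems lose H\"older regularity in two space variables. Proposition \ref{upstream} proves \eqref{in} for inlet data whose reflection across the walls is in $H^4$. Proposition \ref{loss} gives a compatible $\Psi_0\in C^{2,\alpha}(\overline E)$ for which both \eqref{in} and the conclusion of the theorem fail. The proof of Theorem \ref{main} uses neither proposition.

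The proof in \cite{WY} solves a transport equation for the vorticity, a div-curl system enlarged by an auxiliary unknown, a Poisson problem on the shock and a nonlocal oblique derivative problem. It refers to \cite{WX} for the last of these and for the contraction estimate. We replace these steps by three observations.
\begin{enumerate}[(i)]
\item In streamline coordinates, the transverse momentum equations and the tangential jump conditions form one integral identity, whose terms have the form $f\nabla g$. The curl of such a term contains no second derivatives. So the problem is given by a smooth map between H\"older spaces, and its nonlinear terms never have to be expanded.
\item The other jump conditions can be written without $\nabla\xi$. All unknowns are then sought in the same H\"older class, and the extra derivative of $\xi$ is read off at the end.
\item For each Fourier mode, the linearized problem is an initial value problem for two ordinary differential equations with nonnegative coefficients. It shows at once that moving the shock downstream lowers the total pressure at the exit.
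\end{enumerate}
Several ingredients are borrowed. The identity in (i) is a steady version of Weber's transformation \cite{Weber}. That Lagrangian variables avoid a loss of derivatives is familiar from incompressible flow \cite{EM,Constantin}. Reflection across the walls and the pressure equation appear in \cite{ChenYuan}, and separation of variables in \cite{GQChenYuan,LiuXuYuan}. The radial stretching, a potential for the linearized flow and contraction in a weaker norm are all used in \cite{WX,WY}.

Section \ref{sec:ref} reduces the shock problem to an equation on a fixed domain, and Section \ref{sec:proof} solves that equation. Appendix \ref{sec:app} deals with the incoming flow.

\section{The reformulation of the shock problem}\label{sec:ref}

We first remove the walls. Extend $U_2$ oddly across $\theta=\pm\theta_0$ and $U_3$ oddly across $x_3=\pm1$, and use even extension in all other cases. Compatible $C^{2,\alpha}$ functions become $C^{2,\alpha}$ functions of
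\[
x'\in\T=(\mathbb R/4\theta_0\mathbb Z)\times(\mathbb R/4\mathbb Z).
\]
In cylindrical coordinates, \eqref{sys} and \eqref{rh} are invariant under these reflections and under translations of $x'$. We therefore study the \emph{periodic problem} \eqref{sys}, \eqref{exit}, \eqref{rh}, in which $\T$ replaces $E$. Local computations may still be done in Cartesian coordinates. From now on $\|\cdot\|_k$ is the $C^{k,\alpha}$ norm, $K=C_0+\|T_e\|_2$, and $C$ denotes constants that depend only on the nozzle, the background and $\alpha$.

\subsection{The total pressure as a state variable}
Set
\[
U=|\bu|,\qquad \bt=\frac{\bu}{U},\qquad q=\rho U,\qquad V=U-\kappa^2q,\qquad \sigma=\frac{\log(S/\bar S_+)}{\gamma-1}.
\]
Then $\bmm=q\bt$, $\bv=V\bt$ and $\Pi=P+\frac12\kappa^2q^2$. The definition of $B$ expresses $\rho$ and $P$ through $(U,\sigma,B)$, with
\[
\frac{d\rho}{\rho}=\frac{dB-U\,dU}{c^2}-d\sigma,\qquad dP=\rho\,dB-q\,dU-P\,d\sigma .
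\]
The second formula gives
\begin{equation}\label{gibbs}
q\,dV+d\Pi=\rho\,dB-P\,d\sigma-\kappa q^2\,d\kappa .
\end{equation}
Hence, when $B$ and $\kappa$ are constant on streamlines, the component of the momentum equation along $\bt$ holds if and only if $\sigma$ is constant on streamlines.

For fixed $B$ and $\kappa$, and with $\beta=1-\kappa^2\rho(1-M^2)$, we also get
\[
\frac{dq}{q}=(1-M^2)\frac{dU}{U}-d\sigma,\qquad d\Pi=-\beta q\,dU-(P+\kappa^2q^2)\,d\sigma .
\]
By \eqref{supA}, $\beta$ and $V$ are positive on the background. Near it we may thus use $\Pi$ in place of $U$, and $U,\rho,P,q,V$ are smooth functions of $(\Pi,\sigma,B,\kappa)$. Eliminating $dU$, still for fixed $B$ and $\kappa$, we find
\begin{equation}\label{dq}
\frac{dq}{q}=-a_1\,d\Pi-a_2\,d\sigma,\qquad a_1=\frac{1-M^2}{\beta qU},\qquad a_2=1+a_1(P+\kappa^2q^2).
\end{equation}
Both $a_1$ and $a_2$ are positive on $\bar\Psi_+$.

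\subsection{The Rankine--Hugoniot conditions}
For fixed $B$ the speed is an increasing function of $M$. Since $\bar q$ and $\bar\kappa$ do not jump, it follows that
\begin{equation}\label{b}
b_1:=-[\bar V](r_s)=(\bar U_--\bar U_+)(r_s)>0,\qquad b_2:=\frac{b_1\bar q(r_s)}{r_s\bar P_+(r_s)}>0 .
\end{equation}
So the hypotheses of the next lemma hold near the background. The lemma is the analogue of a classical form of the shock relations of gas dynamics \cite{CF}.

\begin{lemma}\label{jump}
If $\bmm_-\cdot\bn\neq0$ and $[\bv]\ne0$, the first two conditions in \eqref{rh} are equivalent to
\begin{equation}\label{rh2}
[\bv]\parallel\bn,\qquad [\bmm]\cdot[\bv]=0,\qquad \bmm_-\cdot[\bv]+[\Pi]=0 .
\end{equation}
\end{lemma}

\begin{proof}
The two conditions say that $[\bmm]\cdot\bn=0$ and $(\bmm_-\cdot\bn)[\bv]+[\Pi]\bn=0$. Both they and \eqref{rh2} force $[\bv]=\lambda\bn$ with $\lambda\neq0$. Both then reduce to $[\bmm]\cdot\bn=0$ and $\lambda\,\bmm_-\cdot\bn+[\Pi]=0$.
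\end{proof}

\subsection{Streamline coordinates and the fixed boundary problem}
Let $\D=[r_s,r_2]\times\T$, with points $(s,y)$ and $y=(y_2,y_3)$. A streamline is labelled by the point $(\xi(y),y)$ at which it leaves the shock. The unknown is
\[
W=(p,\zeta,\sigma,\eta)\in\cX_k:=C^{k,\alpha}(\D)\times C^{k,\alpha}(\D)^2\times C^{k,\alpha}(\T)\times C^{k,\alpha}(\T).
\]
Its entries are the perturbation of the total pressure, the slope $\zeta=(\zeta_2,\zeta_3)=dx'/dr$ of the streamlines, the entropy variable and the displacement of the shock. For small $W$ put $\xi=r_s+\eta$ and
\begin{equation}\label{X}
X=(R,Y),\qquad R=s+\frac{r_2-s}{r_2-r_s}\,\eta(y),\qquad Y=y+\int_{r_s}^s\zeta\,\p_sR\,ds' .
\end{equation}
At the point with cylindrical coordinates $X(s,y)$ we define the downstream state by
\begin{equation}\label{state}
\begin{gathered}
\Pi=\bar\Pi_+(R)+p,\qquad \sigma=\sigma(y),\qquad (B,\kappa)=(B_-,\kappa_-)(\xi(y),y),\\
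\bt=\Lambda^{-1}(\be_r+R\zeta_2\be_\theta+\zeta_3\be_3),\qquad \Lambda=(1+R^2\zeta_2^2+\zeta_3^2)^{1/2}.
\end{gathered}
\end{equation}
If $\bx(s,y)$ is the Cartesian position of this point, then
\begin{equation}\label{stream}
\p_s\bx=\ell\,\bt,\qquad \ell=\Lambda\,\p_sR .
\end{equation}
Write $\bv=v_1\be_r+v_2\be_\theta+v_3\be_3$. We denote by $\omega$ the pair $(\bv\cdot\p_{y_i}\bx)_{i=2,3}$, and by $\omega_-(y)$ the same pair formed with $\bv_-$ at $s=r_s$:
\[
\omega=v_1\nabla_yR+Rv_2\nabla_yY_2+v_3\nabla_yY_3,\qquad \omega_-=v_{1-}\nabla_y\eta+(\xi v_{2-},v_{3-}).
\]
Let $j=Rq/(q_0\Lambda)$ be the normalized radial mass flux.

The data enter through a parameter $\psi=(\psi_-,\psi_e):\T\to\mathbb R^6\times\mathbb R$. In all the formulas above we take the upstream state at the shock to be $\bar\Psi_-(\xi)+\psi_-$. The actual data correspond to
\begin{equation}\label{psi}
\psi[W](y)=\Big((\Psi_--\bar\Psi_-)(\xi(y),y),\ \epsilon T_e(Y(r_2,y))\Big).
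\end{equation}
With $D$ the Jacobian matrix in $(s,y)$, define $\cF(W,\psi)=(\cF_1,\dots,\cF_5)$ by
\begin{equation}\label{F}
\begin{aligned}
\cF_1&=\tr\big\{D(j,j\zeta)\,(DX)^{-1}\big\}&&\text{in }\D,\\
\cF_2&=\omega-\omega_--\int_{r_s}^s\Big(V\nabla_y\ell-\frac{\ell}{q}\nabla_y\Pi\Big)ds'&&\text{in }\D,\\
\cF_3&=[\bmm]\cdot[\bv],\qquad \cF_4=\bmm_-\cdot[\bv]+[\Pi]&&\text{on }s=r_s,\\
\cF_5&=p-\psi_e&&\text{on }s=r_2 .
\end{aligned}
\end{equation}

\begin{lemma}[Equivalence]\label{equiv}
Let $\epsilon$ be small.
\begin{enumerate}[(1)]
\item If $\|W\|_2$ is small, then $X$ is a $C^{2,\alpha}$ diffeomorphism of $\D$ onto $\overline{\Omega_+}$. The flow \eqref{state} solves the periodic problem if and only if $\cF(W,\psi[W])=0$.
\item If $\delta_0$ is small, every solution of the periodic problem that satisfies \eqref{class} arises in this way from some $W$ with $\|W\|_2\le C\delta_0$.
\end{enumerate}
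\end{lemma}

\begin{proof}
(1) The map $X$ is $C^1$ close to the identity, so it is an embedding. It sends the two components of $\p\D$ onto the shock and the exit, so its image is the region between them.

By \eqref{stream}, the curves $y=\text{const}$ are the streamlines. Thus $\sigma,B,\kappa$ are constant on streamlines, and the momentum equation holds in the direction $\bt$ by \eqref{gibbs}. Also $[B]=[\kappa]=0$ by \eqref{state}. The chain rule gives
\[
\cF_1=\p_rj+\dv_{x'}(j\zeta)=q_0^{-1}\,r\dv\bmm .
\]
Since $|\bt|=1$, we have $\bv\cdot\p_{y_i}\p_s\bx=V\bt\cdot\p_{y_i}(\ell\bt)=V\p_{y_i}\ell$. Therefore, for $i=2,3$,
\[
(\p_s\cF_2)_i=\p_s\bv\cdot\p_{y_i}\bx+\frac\ell q\,\p_{y_i}\Pi=\frac{\ell}{q}\,(\bmm\cdot\nabla\bv+\nabla\Pi)\cdot\p_{y_i}\bx,
\]
while $(\cF_2)_i=[\bv]\cdot\p_{y_i}\bx$ at $s=r_s$. The vectors $\bt,\p_{y_2}\bx,\p_{y_3}\bx$ form a basis, and at $s=r_s$ the last two span the tangent plane of the shock. So $\cF_2=0$ is equivalent to the remaining two momentum equations together with $[\bv]\parallel\bn$. By Lemma \ref{jump}, the equations $\cF_3=\cF_4=0$ complete \eqref{rh}. Finally, $\cF_5=0$ is \eqref{exit}.

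(2) Put $\eta=\xi-r_s$, define $R$ by \eqref{X}, and let $\tilde\zeta=(U_2/(rU_1),U_3/U_1)$ be the slope field of the given flow. Solve
\[
\p_sY=\tilde\zeta(R,Y)\,\p_sR,\qquad Y(r_s,y)=y .
\]
The quantity $R-\xi(Y)$ increases with $s$, because $|\tilde\zeta\cdot\nabla\xi|<1$. So the solution stays in $\overline{\Omega_+}$ until $s=r_2$. The right side is of class $C^{2,\alpha}$, hence $X=(R,Y)$ is bounded in $C^{2,\alpha}$. Take $p=(\Pi_+-\bar\Pi_+)\circ X$ and $\zeta=\tilde\zeta\circ X$, and let $\sigma(y)$ be the value of $\sigma$ at $(\xi(y),y)$. Then $\|W\|_2\le C\delta_0$ and \eqref{X} holds. So does \eqref{state}, because $\sigma,B,\kappa$ are constant on streamlines and $[B]=[\kappa]=0$.
\end{proof}

The shock problem is thereby reduced to the following statement.

\begin{theorem}\label{fixed}
For every sufficiently small $\delta>0$ there is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the equation $\cF(W,\psi[W])=0$ has exactly one solution with $\|W\|_2\le\delta$. It satisfies $\|W\|_2+\|\psi[W]\|_2\le CK\epsilon$.
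\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{fixed} and Lemma \ref{equiv} give a solution of the periodic problem with
\[
\|\Psi_+-\bar\Psi_+\|_2+\|\xi-r_s\|_2\le CK\epsilon .
\]
They also show that it is the only one in the class \eqref{class}, if we choose first $\delta_0$ and then $\epsilon_0$ small. The inequality $S_+>S_-$ follows from $\bar S_+>\bar S_-$. At $s=r_s$ the equation $\cF_2=0$ reads
\[
\nabla_y\xi=-\frac{(\xi[v_2],[v_3])}{[v_1]} .
\]
In $C^{2,\alpha}(\T)$ the numerator is $O(\epsilon)$ and the denominator is $-b_1+O(\epsilon)$. Hence $\|\xi-r_s\|_3\le CK\epsilon$.

The data are invariant under reflection across each wall. By uniqueness, so is the solution. This yields \eqref{slip}, \eqref{comp} and the conditions on $\xi$ in (1). Conversely, any compatible solution in the nozzle that satisfies \eqref{class} extends by reflection to a periodic one, and so coincides with ours.
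\end{proof}

\section{Proof of Theorem \ref{fixed}}\label{sec:proof}

Throughout this section $k\in\{1,2\}$. With $\curl_yF=\p_{y_2}F_3-\p_{y_3}F_2$ and derivatives taken in the sense of distributions, let
\begin{gather*}
\cZ_k=\{F=(F_2,F_3):\ F,\ \p_sF,\ \curl_yF\ \text{ are of class }C^{k-1,\alpha}(\D)\},\\
\cY_k=C^{k-1,\alpha}(\D)\times\cZ_k\times C^{k,\alpha}(\T)^3 .
\end{gather*}
These are Banach spaces with their natural norms.

The only elliptic theory we need is the Schauder estimate \cite[Theorems 6.2, 6.6, 8.32 and 8.33]{GT}. Let $\mathbb M$ be $\D$ or $\T$, and let $A$ be a smooth positive definite matrix field on $\mathbb M$. If $u\in C^{k,\alpha}(\mathbb M)$ satisfies $\dv(A\nabla u)=\dv H$ weakly, then
\begin{equation}\label{schauder}
\|u\|_k\le C_A\big(\|H\|_{k-1}+\|u|_{\p\mathbb M}\|_k+\sup|u|\big).
\end{equation}
The boundary term is absent for $\mathbb M=\T$.

\medskip
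{\bf Step 1.} \emph{$\cF$ is a smooth map from a neighbourhood of $0$ in $\cX_k\times C^{k,\alpha}(\T)^7$ to $\cY_k$.}

H\"older spaces are algebras, and composition on the left with a smooth function is a smooth operation on them. Hence $R$, $Y-y$, $\ell$, $j$ and the components of both states are smooth functions of $(W,\psi)$ with values in $C^{k,\alpha}$. This proves the claim for $\cF_1,\cF_3,\cF_4,\cF_5$.

For $f,g\in C^{k,\alpha}(\D)$ we have
\begin{equation}\label{null}
\curl_y(f\nabla_yg)=\p_{y_2}f\,\p_{y_3}g-\p_{y_3}f\,\p_{y_2}g\in C^{k-1,\alpha}(\D);
\end{equation}
when $k=1$ this follows by mollifying $g$. So $(f,g)\mapsto\int_{r_s}^sf\nabla_yg\,ds'$ is a bounded bilinear map into $\cZ_k$, which takes care of the integral in $\cF_2$. The map $(f,g)\mapsto f\nabla_yg$ is also bounded into $\cZ_k$ if $g$ is normed by $\|g\|_k+\|\p_sg\|_k$. By \eqref{X}, the functions $\eta$, $R$ and $Y-y$ depend smoothly on $W$ in this norm. Now $\omega-\omega_-$ is a sum of such products and of $(Rv_2-\xi v_{2-},v_3-v_{3-})\in C^{k,\alpha}(\D)^2\subset\cZ_k$. This proves the claim for $\cF_2$.

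\medskip
{\bf Step 2.} \emph{The linearization.}

By \eqref{bg}, $\cF(0,0)=0$. We compute $L=D_W\cF(0,0)$. A dot denotes the first variation in the direction $W$, and coefficients are evaluated on $\bar\Psi_+(s)$. Note that $B$ and $\kappa$ keep their background values when $\psi=0$, and that $\dot\Lambda=0$. Put
\begin{equation}\label{muphi}
\mu=-a_1p-a_2\sigma,\qquad \phi=b_1\eta-\int_{r_s}^s\frac{p}{\bar q}\,ds',\qquad G(s)=\bar V\diag(s^2,1).
\end{equation}

When $p,\zeta,\sigma$ vanish, $j=1$ for every $\eta$. So \eqref{dq} shows that the variation of $j$ is $\mu$. Since $(j,j\zeta)$ is constant at $W=0$, the variation of $X$ does not contribute to $\dot\cF_1$, and $\dot\cF_1=\p_s\mu+\dv_y\zeta$.

Next, $\dot\omega=\bar V\nabla_y\dot R+G\zeta$ and $\dot\omega_-=\bar V_-(r_s)\nabla_y\eta$. By \eqref{gibbs} we have $\bar\Pi'=-\bar q\,\bar V'$. The variation of the integrand in $\cF_2$ is therefore
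\[
\bar V\,\nabla_y\p_s\dot R-\frac{\bar\Pi'\nabla_y\dot R+\nabla_yp}{\bar q}=\p_s(\bar V\nabla_y\dot R)-\frac{\nabla_yp}{\bar q}.
\]
As $\dot R=\eta$ at $s=r_s$, integration gives $\dot\cF_2=G\zeta-\nabla_y\phi$.

On the background shock $[\bmm]=0$ and $[\bv]=-b_1\be_r$, so $\dot\cF_3=-b_1\bar q\mu$. Finally, $\cF_4=\bar q(\xi)[v_1]+[\Pi]$ when $\psi=0$. Applying \eqref{gibbs} on each side of the shock, and using $\bar q'=-\bar q/r$, we get
\[
\dot\cF_4=-b_1\bar q'\eta-\bar P_+\sigma=-\bar P_+(\sigma-b_2\eta).
\]
After division of the third and fourth components by nonzero constants, the equation $LW=(f,F,h_1,h_2,h_3)$ is thus
\begin{equation}\label{lin}
\begin{cases}
\p_s\mu+\dv_y\zeta=f,\qquad G\zeta-\nabla_y\phi=F&\text{in }\D,\\
\mu=h_1,\qquad \sigma-b_2\eta=h_2&\text{on }s=r_s,\\
p=h_3&\text{on }s=r_2 .
\end{cases}
\end{equation}

\medskip
{\bf Step 3.} \emph{Each Fourier mode of \eqref{lin} is uniquely solvable.}

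The coefficients do not depend on $y$. Fix a frequency $n$ of $\T$, and denote the coefficients of $e^{in\cdot y}$ by the same letters as the functions. Substitute
\[
\zeta=G^{-1}(in\phi+F),\qquad \sigma=b_2\eta+h_2,\qquad p=-(\mu+a_2\sigma)/a_1 .
\]
With $\lambda_n=n\cdot G^{-1}n\ge0$, the relations \eqref{muphi} and \eqref{lin} become the initial value problem
\begin{equation}\label{ode}
\begin{cases}
\mu'=\lambda_n\phi+f-in\cdot G^{-1}F,&\quad\mu(r_s)=h_1,\\
a_1\bar q\,\phi'=\mu+a_2(b_2\eta+h_2),&\quad\phi(r_s)=b_1\eta,
\end{cases}
\end{equation}
together with one equation for the number $\eta$:
\begin{equation}\label{shoot}
\mu(r_2)+a_2(r_2)(b_2\eta+h_2)=-a_1(r_2)h_3 .
\end{equation}
The left side of \eqref{shoot} is an affine function of $\eta$. Its slope is $\mu_*(r_2)+a_2(r_2)b_2$, where $(\mu_*,\phi_*)$ solves \eqref{ode} with $\eta=1$ and $f,F,h_1,h_2$ equal to zero. Initially $\mu_*=0$ and $\phi_*=b_1>0$. As long as $\phi_*>0$, the first equation gives $\mu_*\ge0$, and then the second gives $\phi_*'>0$. Hence $\phi_*>0$ and $\mu_*\ge0$ on all of $[r_s,r_2]$. The slope is therefore positive, and \eqref{shoot} determines $\eta$.

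It follows that $L$ is injective on $\cX_k$. Its range contains every element of $\cY_k$ that is a trigonometric polynomial in $y$. Indeed, the Fourier coefficients of $f$ and $F$ are of class $C^{k-1,\alpha}$ and $C^{k,\alpha}$ in $s$, so those of $\mu,\phi,p,\zeta$ are of class $C^{k,\alpha}$.

\medskip
{\bf Step 4.} \emph{$L:\cX_k\to\cY_k$ is an isomorphism.}

We first show that every $W\in\cX_k$ satisfies
\begin{equation}\label{apriori}
\|W\|_k\le CQ,\qquad Q:=\|LW\|_{\cY_k}+\|W\|_{k-1}.
\end{equation}
Write $O(Q)$ for any function or vector field whose $C^{k-1,\alpha}(\D)$ norm is at most $CQ$.

At $s=r_s$ we have $b_1\nabla_y\eta=G\zeta-F$, so $\|\eta\|_k\le CQ$. The boundary conditions in \eqref{lin} then give $\|\sigma\|_k+\|p|_{\p\D}\|_k\le CQ$.

The first equation in \eqref{lin} and the $s$ derivative of the second read
\begin{equation}\label{first}
a_1\p_sp-\dv_y\zeta=O(Q),\qquad \p_s\zeta+(\bar qG)^{-1}\nabla_yp=O(Q).
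\end{equation}
Eliminating $\zeta$, we obtain
\[
\p_s(a_1\p_sp)+\dv_y\big((\bar qG)^{-1}\nabla_yp\big)=\dv_{s,y}O(Q).
\]
Since $a_1$ and $G$ are positive, \eqref{schauder} gives $\|p\|_k\le CQ$.

Let $w=G\zeta$. By \eqref{first}, both $\p_sw$ and $\dv_y(G^{-1}w)$ are now $O(Q)$. So is $\curl_yw=\curl_yF$, which means that $\nabla_yw_i=\p_{y_i}w+O(Q)$ for $i=2,3$. Hence, for each $s$,
\[
\dv_y(G^{-1}\nabla_yw_i)=\p_{y_i}\dv_y(G^{-1}w)+\dv_yO(Q)=\dv_yO(Q).
\]
Applying \eqref{schauder} on $\T$ at $s=r_s$ and $s=r_2$ gives $\|w|_{\p\D}\|_k\le CQ$. Adding $\p_s^2w_i=\p_sO(Q)$ to the last equation and applying \eqref{schauder} on $\D$ gives $\|w\|_k\le CQ$. This proves \eqref{apriori}.

The term $\|W\|_{k-1}$ can be dropped from $Q$. Otherwise there would be a sequence with $\|W_l\|_k=1$ and $LW_l\to0$. A subsequence would converge in $\cX_{k-1}$ by compactness, hence in $\cX_k$ by \eqref{apriori}, and its limit would contradict injectivity. Thus
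\begin{equation}\label{bound}
\|W\|_k\le C\|LW\|_{\cY_k}.
\end{equation}

Now take any element of $\cY_k$. Its Fej\'er means in $y$ are bounded in $\cY_k$ and converge to it uniformly. By Step 3 and \eqref{bound}, they have preimages that are bounded in $\cX_k$. A subsequence of these converges in $C^k$ to some $W\in\cX_k$, which solves \eqref{lin}. So $L$ is onto.

\medskip
{\bf Step 5.} \emph{The fixed point.}

Let $\mathcal N(W,\psi)=W-L^{-1}\cF(W,\psi)$. For $k=1$ and for $k=2$ this map is smooth near the origin, where $\mathcal N$ and $D_W\mathcal N$ vanish. So, if $\delta$ is small and $W,\tilde W,\psi,\tilde\psi$ have $C^{2,\alpha}$ norms at most $\delta$, then
\begin{equation}\label{lip}
\|\mathcal N(W,\psi)-\mathcal N(\tilde W,\tilde\psi)\|_k\le\tfrac12\|W-\tilde W\|_k+C\|\psi-\tilde\psi\|_k,\qquad k=1,2 .
\end{equation}
On the ball $\Xi=\{W:\|W\|_2\le\delta\}$ we have
\begin{equation}\label{data}
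\|\psi[W]\|_2\le CK\epsilon,\qquad \|\psi[W]-\psi[\tilde W]\|_1\le CK\epsilon\,\|W-\tilde W\|_1 .
\end{equation}
Indeed, each entry of \eqref{psi} has the form $\Theta\circ Z$, where $\|\Theta\|_2\le CK\epsilon$ and $Z$ is $X(r_s,\cdot)$ or $Y(r_2,\cdot)$. The first bound is the chain rule. The second follows from $\|D\Theta\|_1\le CK\epsilon$ and
\[
\Theta\circ Z-\Theta\circ\tilde Z=\Big(\int_0^1D\Theta\big(\tilde Z+t(Z-\tilde Z)\big)\,dt\Big)(Z-\tilde Z).
\]
By \eqref{lip} and \eqref{data}, the map $\mathcal TW=\mathcal N(W,\psi[W])$ satisfies, for small $\epsilon$,
\[
\|\mathcal TW\|_2\le\tfrac12\|W\|_2+CK\epsilon\le\delta,\qquad \|\mathcal TW-\mathcal T\tilde W\|_1\le\tfrac34\|W-\tilde W\|_1\qquad\text{on }\Xi .
\]
The ball $\Xi$ is closed in $\cX_1$, so $\mathcal T$ has exactly one fixed point in it. The first inequality gives $\|W\|_2\le CK\epsilon$ for this point. The fixed points of $\mathcal T$ are the solutions of $\cF(W,\psi[W])=0$, and Theorem \ref{fixed} is proved.\qed

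\appendix
\section{The incoming supersonic flow}\label{sec:app}

Here $\Psi_0$ is extended to $\T$ by reflection, and $a_1$, $G$, $\lambda_n$ are evaluated on the supersonic side. The density $\bar\rho_-$ decreases in $r$. So \eqref{supA} gives $\bar V_->0$ on all of $[r_1,r_2]$, while $a_1<0$ there because $M>1$.

We use the standard theory of quasilinear symmetric hyperbolic systems with smooth coefficients on $\T$ \cite[Chapter 16, \S\S1--2]{Taylor}. Data in $H^\nu$, $\nu>2$, give a unique local classical solution in $C(H^\nu)\cap C^1(H^{\nu-1})$. It continues as long as its $C^1$ norm is bounded and its values stay in a compact set of admissible states. If zero is a solution, the energy estimate shows that data of size $O(\epsilon)$ give a solution of size $O(\epsilon)$ on any fixed interval, for small $\epsilon$.

\begin{proposition}\label{upstream}
Assume \eqref{supA}, and let $\Psi_0\in H^\nu(\T)$ with $\nu>2$. For small $\epsilon$, the problem \eqref{sys}, \eqref{inlet} has a unique periodic classical solution $\Psi_-$. It satisfies \eqref{slip}, and $\Psi_--\bar\Psi_-=O(\epsilon)$ in $C([r_1,r_2];H^\nu)\cap C^1([r_1,r_2];H^{\nu-1})$. If $\nu=4$, then \eqref{in} holds.
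\end{proposition}

\begin{proof}
Use the unknowns $(\Pi,\zeta,\sigma,B,\kappa)$, with $\bt$ as in \eqref{state} and $R=r$. The vectors $\bt_i=\p\bt/\p\zeta_i$, $i=2,3$, span $\bt^\perp$. By \eqref{gibbs} and \eqref{dq}, the system \eqref{sys} is equivalent to $\bt\cdot\nabla(\sigma,B,\kappa)=0$ and
\[
-a_1\,\bt\cdot\nabla\Pi+\dv\bt=0,\qquad \bt_i\cdot\big(\nabla\Pi+qV\,\bt\cdot\nabla\bt\big)=0 .
\]
The principal parts of these equations are
\[
-a_1\,\bt\cdot\nabla\Pi+\sum_i\bt_i\cdot\nabla\zeta_i,\qquad \bt_i\cdot\nabla\Pi+qV\sum_l(\bt_i\cdot\bt_l)\,\bt\cdot\nabla\zeta_l .
\]
So the system is symmetric. On the background the coefficient of $\p_r$ is $\diag(-a_1,qVr^2,qV,1,1,1)$, which is positive. The quoted theory, applied to the difference from the background, gives the solution and its bound. By uniqueness the solution is invariant under the reflections, which gives \eqref{slip}.

Let $\nu=4$. The equations show that all derivatives of $\Psi_--\bar\Psi_-$ of order at most two are $O(\epsilon)$ in $C(H^2)\cap C^1(H^1)$, hence in $C^\alpha(H^{2-\alpha})$ by interpolation. On $\T$ we have $H^2\subset C^\alpha$ and $H^{2-\alpha}\subset C^0$. This gives the bound in \eqref{in}, and compatibility follows from the symmetry.
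\end{proof}

Since $C^{2,\alpha}(\T)\subset H^\nu(\T)$ for $2<\nu<2+\alpha$, compatible $C^{2,\alpha}$ inlet data do determine a classical incoming flow. The next result shows that it can be too rough. The cause is the known failure of maximum norm estimates for the wave equation \cite{Littman,Brenner}.

\begin{proposition}\label{loss}
Assume \eqref{supA}. There is a compatible $\Psi_0\in C^{2,\alpha}(\overline E)$ whose incoming flow has the following property. For no constant $C_*$ do there exist, for all small $\epsilon$, pairs $(\Psi_+,\xi)$ satisfying \eqref{rh} and items (1) and (2) of Theorem \ref{main}. In particular, \eqref{in} fails for this $\Psi_0$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the space of functions in $C^{2,\alpha}(\T)$ that are even across the walls. For $p_0\in\mathcal E$ take $\Psi_0=p_0\,\p_\Pi\Psi$, the derivative being taken at $\bar\Psi_-(r_1)$ with $\zeta,\sigma,B,\kappa$ fixed. By Proposition \ref{upstream}, $(\Psi_--\bar\Psi_-)/\epsilon$ is bounded in $C^1$. Its limit points as $\epsilon\to0$ solve the linearized problem, which determines their Fourier coefficients. Hence $(\Pi_--\bar\Pi_-)/\epsilon\to p$ uniformly, where
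\[
\p_r(a_1p)=\dv_{x'}\zeta,\qquad \p_r(G\zeta)=-\nabla_{x'}p/\bar q,\qquad (p,\zeta)|_{r=r_1}=(p_0,0).
\]
We claim that the operator $\mathcal Pp_0=p(r_s,\cdot)$ does not map $\mathcal E$ into itself.

For a frequency $n\ne0$ put $\mu=-a_1p$, $G\zeta=in\phi$ and $\chi=-a_1\bar q>0$. Then $\mu'=\lambda_n\phi$, $\chi\phi'=-\mu$ and $\phi(r_1)=0$. For a real solution, and with $\varrho=(\chi\lambda_n)^{1/4}$, the function $z=\mu/\varrho+i\varrho\phi$ satisfies
\[
z'=-i\sqrt{\lambda_n/\chi}\;z-(\varrho'/\varrho)\,\overline z .
\]
The coefficient $\varrho'/\varrho$ and its derivative are bounded uniformly in $n$. One integration by parts therefore shows that the last term changes $z$ by $O(|z(r_1)|/|n|)$. Thus $\mathcal P$ is the Fourier multiplier
\[
\tau(n)\cos\Phi(n)+O(|n|^{-1}),\qquad C^{-1}\le\tau(n)\le C,\qquad \Phi(n)=\int_{r_1}^{r_s}\Big(\frac{r^{-2}n_2^2+n_3^2}{\chi\bar V_-}\Big)^{1/2}dr .
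\]

Let $y$ be the coordinate $x'$ measured from a corner of $E$. For a large integer $N$ put $\Phi_l=\Phi(\frac{\pi l}{2\theta_0},\frac{\pi N}{2})$ and
\[
p_N(y)=\cos\frac{\pi Ny_3}{2}\sum_{|l|\le N}\cos\Phi_l\;e^{i\pi ly_2/(2\theta_0)}\in\mathcal E .
\]
For real $l$ with $|l|\le N$, the derivative $\p_l^2\Phi_l$ is comparable to $1/N$. Van der Corput's estimate \cite[Theorem 2.2]{GK} states that $\sum_{|l|\le N}e^{ig(l)}=O(\sqrt N)$ whenever $g$ is real and $|g''|$ is comparable to $1/N$ on $[-N,N]$. It gives
\[
\sup|p_N|\le C\sqrt N,\qquad \sum_{|l|\le N}\cos^2\Phi_l=N+O(\sqrt N).
\]
By the first relation and Bernstein's inequality, $\|p_N\|_2\le CN^{5/2+\alpha}$. By the second, $\mathcal Pp_N(0,y_3)$ is $\cos(\pi Ny_3/2)$ times a number at least $N/C$, so $\|\mathcal Pp_N\|_2\ge N^{3+\alpha}/C$. Thus $\mathcal P$ is unbounded in the norm of $\mathcal E$, although it is bounded on $L^2$. By the closed graph theorem there is $p_0\in\mathcal E$ with $\mathcal Pp_0\notin C^{2,\alpha}(\T)$, as claimed.

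Fix this $p_0$, suppose that the pairs $(\Psi_+,\xi)$ exist, and extend them by reflection. By \eqref{rh}, the six quantities $\bmm\cdot\bn$, $(\bmm\cdot\bn)\bv+\Pi\bn$, $B$, $\kappa$ agree on the two sides of the shock. Near $\bar\Psi_-(r_s)$ and $\bn=\be_r$ they determine the state smoothly. Indeed, if their differentials with respect to the state vanish there, then $dq$, $d\zeta$, $dB$, $d\kappa$ and $q\,dV+d\Pi$ vanish. Hence $d\sigma=0$ by \eqref{gibbs} and $d\Pi=0$ by \eqref{dq}.

The upstream state on the shock is therefore a smooth function of the downstream state, $\xi$ and $\nabla\xi$. It follows that $\epsilon^{-1}(\Pi_--\bar\Pi_-)(\xi(\cdot),\cdot)$ is bounded in $C^{2,\alpha}(\T)$. Its uniform limit $\mathcal Pp_0$ then belongs to $C^{2,\alpha}(\T)$, a contradiction. The last assertion follows from Theorem \ref{main}.
\end{proof}

\end{document}
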